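\documentclass[english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{ex*}{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ob}{\overline{\beta}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[The minimal Tjurina number for suspensions]{On the Period Matrix and the Minimal Tjurina Number for Suspensions of Plane Branches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the Tjurina number of a surface singularity by means of the period matrix of its hyperplane sections. For every plane branch $f$ and every $N$, this determines the minimal Tjurina number in the topological class of $f(x,y)+z^N$ with an error at most $\delta(f)$. When $N$ or $N+1$ is a multiple of the order of the monodromy of $f$, we obtain an exact formula. Wahl's bound is attained in these classes, which gives a partial answer to a question of Almir\'on.
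\end{abstract}

\maketitle

\begin{center} Mathematics Subject Classification: Primary 32S25; Secondary 14B05, 14H20, 32G20.\end{center}

\begin{center} keywords: Surface singularities, Tjurina number, period matrix.\end{center}

\section{Introduction.}

Let $X:\{F=0\}$ be a germ of surface in $\C^3$ with an isolated singularity. Its Milnor number $\mu(X)=\dim_{\C}\C\{x,y,z\}/J(F)$ is constant in the topological class of $X$, while its Tjurina number $\tau(X)=\dim_{\C}\C\{x,y,z\}/((F)+J(F))$ is not. We are interested in the least value $\tau_{\min}$ of $\tau$ in a class.

For plane curves this problem is well understood. Delorme \cite{De} treated the branches with one Puiseux pair. Genzmer and Hernandes \cite{GH}, and Alberich-Carrami\~nana {\it et al.} \cite{AABM}, found formulas for all branches, and Genzmer \cite{Ge} gave an algorithm for reduced curves.

For surfaces, the general results are lower bounds. Wahl \cite{Wa} proved that
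\begin{equation}\label{wahl}
\tau(X)\geq\mu(X)-2p_g(X)+\mu_0(X),
\end{equation}
where $p_g$ is the geometric genus and $\mu_0$ is the first Betti number of the link. Almir\'on \cite{Al} deduced from it the Dimca-Greuel inequality for all plane curves, and he asked which surfaces give equality in (\ref{wahl}) (Question 2 in \cite{Al}). His conjecture $3\tau>2\mu$ was recently proved by Ma and Zuo (see Section 3 of \cite{FGRS}). Much less is known about how small $\tau$ really gets in a prescribed class. Apart from singularities of small modality, the computations we know concern double points, which reduce to curves, and ordinary multiple points (see \cite{Wa} and \cite{HYYZ}).

In this paper we treat the surfaces $f(x,y)+z^N=0$, where $S:\{f=0\}$ is an arbitrary singular branch. The case $N=2$ is the problem studied in \cite{GH} and \cite{AABM}. Let $\alpha$ run through the $\delta=\mu(S)/2$ spectral numbers of $S$ smaller than $1$. We construct an involution $\alpha\mapsto\alpha^*$, independent of $N$, with $\alpha+\alpha^*>1$ and such that, for every $N\geq 2$,
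\[
2\sum_{\alpha}\lfloor N\alpha\rfloor\ \leq\ \tau_{\min}\ \leq\ \sum_{\alpha}\lfloor N(\alpha+\alpha^*)\rfloor
\]
(see Theorem \ref{main}). The left side is Wahl's bound and the right side is our contribution. They differ by at most $\delta$, so the relative error is at most $1/(N-1)$, whatever the branch. They coincide when $N$ or $N+1$ is a multiple of the order of the monodromy of $S$, and then we get a closed formula for $\tau_{\min}$ in terms of the semigroup (see Corollary \ref{exact}). We do not determine the exact value for all the other $N$, and we do not treat reducible curves.

As in \cite{GH}, we start from the logarithmic vector fields, but we do not look for generators. We regard $X$ as a family of curves parametrized by $z$, and we show that $X$ has few vector fields when the period matrix of these curves has a nondegenerate derivative (see Theorem \ref{period}). Variations of maximal rank have been studied for curves moving on a surface, for instance in \cite{FP} and \cite{GT}. The limit curves that we meet are tails of stable reductions in the sense of Hassett \cite{Ha}. Our deformation is built on Teissier's equations \cite{Te}, and periods along deformations of this kind were used by Blanco \cite{Bl} in his proof of Yano's conjecture.

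Section 2 relates the Tjurina number to the period matrix. In Section 3 we construct a deformation of the branch and describe its limit curves. Their variation is computed in Section 4, and the results on $\tau_{\min}$ are proved in Section 5.

\section{The period matrix and the Tjurina number.}

Let $S:\{f=0\}$ be a singular branch of multiplicity $\nu$, not tangent to $x=0$, with $\mu(S)=2\delta$. Consider a deformation $G(x,y,t)$ of $f$, with $t$ in a small polydisc $\mathbb{D}$. Fix a small bidisc $\mathbb{B}=\{|x|<2r,\ |y|<r'\}$ whose closure contains no critical point of $f$ other than the origin. We can suppose that $(x,t)$ makes $\{G=0\}\subset\mathbb{B}\times\mathbb{D}$ a finite cover of degree $\nu$, unramified over $\{r<|x|<2r\}\times\mathbb{D}$.

As $S$ is irreducible, over this set the cover is $x=\xi^{\nu}$. Gluing $\{r<|\xi|^{\nu}\leq\infty\}\times\mathbb{D}$, we obtain a flat family of compact curves $C_t$. The curve $C_0$ is rational and $S$ is its only singularity, so the arithmetic genus is $\delta$. The direct image $W$ of the relative dualizing sheaf is free of rank $\delta$ and commutes with base change. We fix a basis $\omega_1,\ldots,\omega_{\delta}$ of $W$.

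\begin{defn}
A \emph{smoothing} of $S$ is a germ of surface $X:\{F(x,y,z)=0\}$ such that $F(x,y,0)=f$ and the curve $C_z$ is smooth for small $z\neq0$.
\end{defn}

A smoothing is regular outside the origin. We denote by $\overline{X}$ the total space of the curves $C_z$. By Teissier's lemma \cite{Te2},
\[
\kappa(X):=\dim_{\C}\frac{\C\{x,y,z\}}{(F,F_x,F_y)}=\mu(X)+2\delta .
\]
Let $\nabla$ be the Gauss-Manin derivative with respect to $z$. For $\omega,\omega'\in W$ and $z\neq 0$ we put
\[
Q(\omega,\omega')=\int_{C_z}\omega\wedge\nabla\omega'\qquad\mbox{and}\qquad D(z)=\det\big(Q(\omega_i,\omega_j)\big).
\]
The form $Q$ is $\C\{z\}$-bilinear, since the product of two holomorphic $1$-forms on a curve vanishes.

\begin{thm}\label{period}
Let $X$ be a smoothing of $S$. The function $D$ is meromorphic at $0$ and, if it is not identically zero, then
\[
\tau(X)\leq\kappa(X)+\ord_z D .
\]
\end{thm}
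\begin{proof}
The ideal $I=(F,F_x,F_y):(F_z)$ consists of the functions $\vartheta(z)$, where $\vartheta$ is a vector field tangent to $X$. Multiplication by $F_z$ on $\C\{x,y,z\}/(F,F_x,F_y)$ has a cokernel of dimension $\tau(X)$. Hence $I$ has codimension $\kappa(X)-\tau(X)$.

Near the origin, any $\omega\in W$ is written $u\eta$, with $\eta=\dd x/F_y$ and $u\in\OO_X$. Let $W'\subset W$ be the $\C\{z\}$-submodule defined by the condition $u\in I$. Then
\[
\ell:=\dim_{\C}W/W'\leq\kappa(X)-\tau(X).
\]

We claim that $Q(\omega,\omega')$ is holomorphic at $0$ for $\omega\in W$ and $\omega'\in W'$. Write $\omega'=\vartheta(z)\eta$ on a neighborhood $U_0$ of the origin in $\overline{X}$. The contraction of $\dd z\wedge\eta$ with $\vartheta$ is a holomorphic $1$-form $\phi_0$ on $U_0\setminus\{0\}$ that restricts to $\omega'$ on the fibers. Complete $U_0$ to a covering of $\overline{X}$ by small open sets $U_k$ not containing the origin. On each of them $z$ is a submersion, so $\omega'$ lifts to a holomorphic $1$-form $\phi_k$. Then $\phi_k-\phi_l=h_{kl}\,\dd z$ with $h_{kl}$ holomorphic, and $(h_{kl})$ defines a section of $R^1z_*\OO_{\overline{X}}$ over the whole disc.

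At $z\neq 0$ this section is, up to sign, the product of $\omega'$ with the Kodaira-Spencer class. By Griffiths' theorem (Theorem 10.4 in \cite{Vo}), this product is the image of $\nabla\omega'$ in $H^1(C_z,\OO)$. So, up to a constant factor, $Q(\omega,\omega')$ is the relative duality pairing of $\omega$ with $(h_{kl})$. This proves the claim.

If $\omega'_1,\ldots,\omega'_{\delta}$ is a basis of $W'$, then $\det(Q(\omega_i,\omega'_j))$ is holomorphic and equals $z^{\ell}D$ up to a unit. Therefore $\ord_z D\geq-\ell\geq\tau(X)-\kappa(X)$.
\end{proof}

Choose a symplectic basis of $H_1(C_z,\Z)$, formed by $A$-cycles and $B$-cycles. Let $\psi_1,\ldots,\psi_{\delta}$ be the holomorphic forms dual to the $A$-cycles and let $\Pi(z)$ be the matrix of their $B$-periods. Write $\psi_k=\sum_j\Lambda_{kj}\omega_j$. The Riemann bilinear relations give $Q(\psi_k,\psi_l)=\pm\,\dd\Pi_{kl}/\dd z$, so
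\begin{equation}\label{D}
D=\pm(\det\Lambda)^{-2}\det\frac{\dd\Pi}{\dd z}.
\end{equation}

\begin{lem}\label{pg}
Suppose that the $A$-cycles are invariant by the monodromy, and that the eigenvalues of $\operatorname{Im}\Pi(z)$ lie between $K^{-1}$ and $K\big|\log|z|\big|$ for some $K>0$. Then $\Lambda$ is holomorphic at $0$ and $\ord_z\det\Lambda=p_g(X)$.
\end{lem}
\begin{proof}
Let $Y$ be a resolution of $\overline{X}$. A family of holomorphic forms $\omega$ on the curves $C_z$, $z\neq 0$, belongs to $z_*\omega_{Y/\mathbb{D}}\subset W$ if and only if $\omega\wedge\dd z$ is square integrable. The Gram matrix of the $\psi_k$ on $C_z$ is a constant multiple of $\operatorname{Im}\Pi$. Hence $\sum h_k(z)\psi_k$ has this property if and only if all the $h_k$ are holomorphic at $0$. So the $\psi_k$ form a basis of $z_*\omega_{Y/\mathbb{D}}$.

The modules $W$ and $z_*\omega_{Y/\mathbb{D}}$ are dual to the free modules $R^1z_*\OO_{\overline{X}}$ and $R^1z_*\OO_{Y}$ (see III.11 and III.12 in \cite{BHPV}). By the Leray spectral sequence, $R^1z_*\OO_{\overline{X}}$ has codimension $p_g(X)$ in $R^1z_*\OO_{Y}$, and the lemma follows.
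\end{proof}

This already gives two sufficient conditions for equality in Wahl's bound.

\begin{cor}\label{criterion}
Let $X$ be a smoothing of a branch, with monodromy $T$ on $H_1(C_z,\Z)$. Equality holds in (\ref{wahl}) in each of the following cases:
\begin{enumerate}
\item $T$ is the identity and $\frac{\dd\Pi}{\dd z}(0)$ is invertible;
\item $(T-1)^2=0$ and $T-1$ has rank $\delta$.
\end{enumerate}
\end{cor}
\begin{proof}
In both cases we can take invariant $A$-cycles. By the nilpotent orbit theorem \cite{Sc}, we have $\Pi=\frac{\log z}{2\pi\sqrt{-1}}\,\mathcal{N}+\Pi_0$ with $\Pi_0$ holomorphic at $0$. In the first case $\mathcal{N}=0$ and $\operatorname{Im}\Pi_0(0)$ is positive definite. In the second case $\mathcal{N}$ is positive definite. So Lemma \ref{pg} applies, and $\det(\dd\Pi/\dd z)$ has order $0$ and $-\delta$ respectively.

By Theorem \ref{period} and (\ref{D}), the number $\tau(X)-\mu(X)+2p_g(X)$ is at most $2\delta$ in the first case and at most $\delta$ in the second. In both cases this bound is the rank of $\ker(T-1)$. This rank equals $\mu_0(X)$, because the link is an open book with connected binding and monodromy $T$.
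\end{proof}

\section{A deformation of the branch and its limit curves.}

Let $\ob_0<\cdots<\ob_g$ be the minimal generators of the semigroup of $S$. We put $e_i=\gcd(\ob_0,\ldots,\ob_i)$ and, for $1\leq i\leq g$,
\[
n_i=\frac{e_{i-1}}{e_i},\qquad m_i=\frac{\ob_i}{e_i},\qquad d_i=n_i\ob_i,\qquad d=\operatorname{lcm}(d_1,\ldots,d_g),\qquad\lambda_i=\frac{d}{e_id_i}.
\]
The integers $n_i$ and $m_i$ are coprime and $2\leq n_i<m_i$. For $i<g$ we have $d_i<\ob_{i+1}$, so
\begin{equation}\label{lambda}
\lambda_id_i=\frac{d}{e_i}=\lambda_{i+1}\ob_{i+1}\qquad\mbox{and}\qquad\lambda_{i+1}<\lambda_i .
\end{equation}
For $a=(p,q)\in\Z^2$ we write $|a|_i=\frac{p}{m_i}+\frac{q}{n_i}$, and we consider the sets
\[
P_i=\{a\in\Z_{>0}^2:\ |a|_i<1\},\qquad
\Gamma_i=\{(j,k)\in\Z^2:\ j\geq\lfloor m_i/n_i\rfloor,\ k\geq0,\ |(j,k)|_i<1\}.
\]
The set $P_i$ has $(n_i-1)(m_i-1)/2$ elements.

\begin{thm*}[M. Saito \cite{Sa2}]
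The spectral numbers of $S$ smaller than $1$ are
\begin{equation}\label{spectrum}
\alpha=\frac{l+|a|_i}{e_i},\qquad 1\leq i\leq g,\quad 0\leq l<e_i,\quad a\in P_i .
\end{equation}
\end{thm*}

In particular $\delta=\sum_i e_i\,\#P_i$. The monodromy of $S$ has finite order \cite{Le}, and by (\ref{spectrum}) this order is $d$. From now on, $\sum_{\alpha}$ denotes a sum over the $\delta$ triples $(i,l,a)$.

Take variables $u_0,\ldots,u_g$ with $\deg u_l=\ob_l$. The semigroup generated by $\ob_0/e_{i-1},\ldots,\ob_{i-1}/e_{i-1}$ has conductor
\[
\frac{1}{e_{i-1}}\Big(\sum_{l=1}^{i-1}(n_l-1)\ob_l-\ob_0\Big)+1\ \leq\ \frac{\ob_i}{e_{i-1}}=\frac{m_i}{n_i}.
\]
So, for each $j\geq\lfloor m_i/n_i\rfloor$, there is a monomial $M_{i,j}$ in $u_0,\ldots,u_{i-1}$ of degree $je_{i-1}$. We take the one in which the exponent of $u_l$ is smaller than $n_l$ for $l\geq1$. It is not constant, because $j\geq1$.

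Let $\Gamma$ be the disjoint union of the sets $\Gamma_i$. We introduce parameters $t=(t_{\gamma})_{\gamma\in\Gamma}$ and define polynomials in $x,y$ by $u_0=x$, $u_1=y$ and
\begin{equation}\label{u}
u_{i+1}=u_i^{n_i}-M_{i,m_i}+\sum_{\gamma=(j,k)\in\Gamma_i}t_{\gamma}\,M_{i,j}\,u_i^k,\qquad 1\leq i\leq g .
\end{equation}

We use two classical facts (see Chapter I of \cite{Te}). First, for $t=0$ the polynomial $u_{g+1}$ defines a branch with the given semigroup. In the rest of the paper, $f$ denotes this polynomial. Second, the binomials $U_l^{n_l}-M_{l,m_l}(U)$, $1\leq l<i$, generate the ideal of the monomial curve
\begin{equation}\label{monomial}
U_l=v^{\ob_l/e_{i-1}},\qquad 0\leq l<i .
\end{equation}
In particular, their differentials are independent at the points with $v\neq0$.

For $\gamma=(j,k)\in\Gamma_i$ we put $\theta_{\gamma}=(1-|\gamma|_i)/e_i$. Then
\begin{equation}\label{theta}
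d\theta_{\gamma}=\lambda_i\big(d_i-\deg(M_{i,j}u_i^k)\big)
\end{equation}
is a positive integer. We apply the construction of Section 2 to $G=u_{g+1}-t_0$, and we denote by $C_{s,c}$ the curve with parameters
\[
t_0=s^d,\qquad t_{\gamma}=c_{\gamma}s^{d\theta_{\gamma}}.
\]

\begin{ex*}[\textbf{1}]
For the cusp $f=y^2-x^3$ we have $d=6$ and $\alpha=\frac56$. The curve $C_{s,c}$ is given by $y^2-x^3+c_{(1,0)}s^4x+c_{(2,0)}s^2x^2=s^6$.
\end{ex*}

\begin{ex*}[\textbf{2}]
For the semigroup $\langle4,6,13\rangle$ we have $f=(y^2-x^3)^2-x^5y$ and $d=156$. The numbers $\alpha$ are $\frac5{12},\frac{11}{12}$ and $\frac{15}{26},\frac{17}{26},\ldots,\frac{25}{26}$.
\end{ex*}

The next lemma controls the critical values of $u_{g+1}$.

\begin{lem}\label{critical}
Fix $c$ and put $t_{\gamma}=c_{\gamma}s^{d\theta_{\gamma}}$. If $(x(s),y(s))$ is a critical point of $u_{g+1}$ given by Puiseux series of positive order, then $u_{g+1}$ has order at least $d$ at this point.
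\end{lem}
\begin{proof}
Take any point given by series of positive order. Let $o_j$ be the order of $u_j$ there, and put $\rho_l=\min_{0\leq j\leq l}o_j/\ob_j$ for $1\leq l\leq g$. We suppose that $o_{g+1}<d$ and we show that the point is not critical.

If $\rho_l\geq\lambda_l$, then (\ref{u}) and (\ref{theta}) give $o_{l+1}\geq\lambda_ld_l$. For $l=g$ this is excluded, and for $l<g$ it implies $\rho_{l+1}\geq\lambda_{l+1}$ by (\ref{lambda}). Hence
\begin{equation}\label{rho}
\rho_l<\lambda_l\qquad\mbox{for all }l.
\end{equation}

Let $\rho=\rho_1$ and let $i$ be the largest index with $\rho_i=\rho$. Write $u_j=s^{\rho\ob_j}U_j$ for $j\leq i$, so that the $U_j$ have order at least $0$ at our point. For $l<i$, the $l$-th relation (\ref{u}) divided by $s^{\rho d_l}$ is an equation $E_l(U)=0$. We also put $E_i(U)=s^{-\rho d_i}u_{i+1}$. By (\ref{theta}), (\ref{rho}) and $d_l<\ob_{l+1}$, each of $E_1,\ldots,E_i$ reduces at $s=0$ to the binomial $U_l^{n_l}-M_{l,m_l}(U)$.

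The differentials of these $i$ binomials are independent at the limit point $U(0)$. Indeed, $(U_0(0),U_1(0))\neq(0,0)$, which is enough if $i=1$. If $i\geq2$, the first $i$ coordinates give a point of (\ref{monomial}) with $v\neq0$, and the last binomial restricts to $U_i^{n_i}-v^{m_i}$.

Consequently there is a vector, with entries of order at least $0$, on which $\dd E_1,\ldots,\dd E_{i-1}$ vanish and $\dd E_i=1$. It defines a tangent vector $\partial$ to the plane at our point, with
\[
\ord\partial u_j\geq\rho\ob_j\quad(j\leq i)\qquad\mbox{and}\qquad\ord\partial u_{i+1}=\rho d_i .
\]
If $i=g$ the proof is finished. Otherwise $\rho d_i\leq o_{i+1}<\rho\ob_{i+1}$. After multiplying $\partial$ by $s^{o_{i+1}-\rho d_i}$, the following holds for $l=i+1$:
\begin{equation}\label{H}
\ord\partial u_l=o_l=\rho_l\ob_l,\qquad\min\{o_j,\ord\partial u_j\}>\rho_l\ob_j\quad(j<l).
\end{equation}

Assume (\ref{H}) for some $l\leq g$. In the expressions of $u_{l+1}$ and $\partial u_{l+1}$, the terms coming from $u_l^{n_l}$ have order $\rho_ld_l$. Those coming from $M_{l,m_l}$ have larger order by (\ref{H}), and so do the remaining ones by (\ref{theta}) and (\ref{rho}). Thus $\ord\partial u_{l+1}=o_{l+1}=\rho_ld_l$. If $l<g$, this is smaller than $\rho_l\ob_{l+1}$, so $\rho_{l+1}<\rho_l$ and (\ref{H}) holds for $l+1$. At the end we get $\partial u_{g+1}\neq0$.
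\end{proof}

Let $\Delta(t_0,t)$ be the characteristic polynomial, in the variable $t_0$, of the multiplication by $u_{g+1}$ on $\C\{x,y,t\}/(\partial_xu_{g+1},\partial_yu_{g+1})$. This is a free $\C\{t\}$-module of rank $2\delta$, and $\Delta$ vanishes exactly when the curve is singular.

\begin{cor}\label{disc}
The pull-back of $\Delta$ to the parameters $(s,c)$ is $s^{2\delta d}$ times a unit of $\C\{s,c\}$. In particular, $C_{s,c}$ is smooth when $(s,c)$ is small and $s\neq0$.
\end{cor}
\begin{proof}
By Lemma \ref{critical}, the coefficient of $t_0^{2\delta-k}$ in $\Delta$ becomes divisible by $s^{kd}$. For $k\geq1$, it also vanishes when $c=0$.
\end{proof}

For $1\leq i\leq g$, $\zeta^{e_i}=1$ and small $c$, consider the smooth affine curve
\begin{equation}\label{tail}
w^{n_i}-v^{m_i}+\sum_{\gamma=(j,k)\in\Gamma_i}c_{\gamma}v^jw^k=\zeta .
\end{equation}
Its smooth completion $T_{i,\zeta}(c)$ has one point at infinity and genus $\#P_i$.

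\begin{prop}\label{limit}
For small $(s,c)$ with $s\neq 0$, there is a single-valued symplectic basis of $H_1(C_{s,c},\Z)$ with the following properties.
\begin{enumerate}
\item The period matrix $\Pi(s,c)$ extends holomorphically to $s=0$. The matrix $\Pi(0,c)$ is block diagonal, and its blocks are period matrices of the curves $T_{i,\zeta}(c)$.
\item Up to a unit of $\C\{s,c\}$, we have $\det\Lambda=s^{d\sum_{\alpha}(1-\alpha)}$.
\end{enumerate}
\end{prop}
\begin{proof}
Fix $i$. In the relations (\ref{u}) we substitute
\[
u_j=s^{\lambda_{\max(i,j)}\ob_j}U_j\quad(0\leq j\leq g),\qquad u_{g+1}=s^d,
\]
and we divide the $l$-th relation by $s^{\lambda_{\max(i,l)}d_l}$. By (\ref{lambda}) and (\ref{theta}) we obtain polynomial equations in $U,s,c$. With the convention $U_{g+1}=1$, they reduce at $s=0$ to
\begin{align*}
0&=U_l^{n_l}-M_{l,m_l}(U) && (l<i),\\
U_{i+1}&=U_i^{n_i}-M_{i,m_i}(U)+\textstyle\sum_{\gamma=(j,k)\in\Gamma_i}c_{\gamma}M_{i,j}(U)U_i^k, &&\\
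U_{l+1}&=U_l^{n_l} && (l>i).
\end{align*}
For the last line we use that the $M_{l,j}$ are not constant.

Thus $U_{i+1}=\zeta$ with $\zeta^{e_i}=1$. By (\ref{monomial}), the part $U_0\neq0$ of the fiber over $(0,c)$ is the disjoint union of the $e_i$ curves (\ref{tail}), with $w=U_i$ and $v\neq 0$. The projection to $(s,c)$ is a submersion along them.

Remove from $T_{i,\zeta}(0)$ small discs around the points with $v=0$ or $v=\infty$. The remaining compact surface moves to the nearby fibers and gives, for $s\neq0$, a subsurface of $C_{s,c}$. On it $|x|$ is comparable to $|s|^{\lambda_i\ob_0}$, so the subsurfaces obtained for the various $(i,\zeta)$ are disjoint. Their genera add up to $\delta$. Hence symplectic bases of the curves $T_{i,\zeta}(0)$ give a single-valued symplectic basis of $H_1(C_{s,c},\Z)$.

For any real vector $b\neq0$, the function ${}^tb\,\Pi\,b$ takes its values in the upper half-plane. By Riemann's extension theorem and the maximum principle, $\Pi$ extends to $s=0$ and $\operatorname{Im}\Pi$ remains positive definite.

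In particular, the forms $\psi_k$ have bounded $L^2$ norm. So they are locally bounded in the charts above, and they extend to $s=0$. The limit of $\psi_k$ on $T_{i,\zeta}(c)$ is holomorphic outside finitely many points and square integrable by Fatou's lemma, hence it is holomorphic. Its periods are the limits of those of $\psi_k$. So it is a normalized form if the $k$-th $A$-cycle lies on this curve, and it is zero otherwise. This proves (1).

For each fixed $c$, Lemma \ref{pg} applies to the smoothing with parameter $s$. So the Laurent expansion of $\Lambda$ in $s$ has no negative powers. As $\det\Lambda$ does not vanish for $s\neq0$, it is a power of $s$ times a unit. Taking $c=0$, we see that the exponent is the geometric genus of $f=s^d$.

The geometric genus is the number of spectral numbers not exceeding $1$ (see \cite{Sa1}). The spectral numbers of $f+z^N$ are obtained by adding $\frac{1}{N},\ldots,\frac{N-1}{N}$ to those of $f$ (see \cite{SS}). Therefore
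\begin{equation}\label{pgN}
p_g(f+z^N)=\sum_{\alpha}\lfloor N(1-\alpha)\rfloor ,
\end{equation}
and the case $N=d$ gives (2).
\end{proof}

\section{The variation of the limit curves.}

In this section we fix $i$ and $\zeta$ and, up to Lemma \ref{matching}, we omit them from the notation. Let $\Pi_T(c)$ be the period matrix of $T(c)$. For $a,b\in P$ we put
\[
[a,b]=(m,n)-a-b .
\]

\begin{lem}\label{derivative}
The linear part of $\Pi_T(c)$ at $c=0$ is congruent, by a constant invertible matrix, to a matrix $R=(R_{ab})_{a,b\in P}$ of the following form: $R_{ab}$ is a nonzero multiple of $c_{[a,b]}$ if $[a,b]\in\Gamma$, and $R_{ab}=0$ otherwise.
\end{lem}
\begin{proof}
Let $H$ be the left side of (\ref{tail}) minus $\zeta$. For $a=(p,q)\in\Z_{>0}^2$ put
\[
\eta_a=\Res\frac{v^{p-1}w^{q-1}\,\dd v\wedge\dd w}{H}.
\]
There is only one point at infinity, so $\eta_a$ has a class in $H^1(T(c),\C)$. It is classical that the $\eta_a$ with $a\in P$ are a basis of the holomorphic forms, and that those with $0<p<m$ and $0<q<n$ give a basis of the cohomology. By the bilinear relations, we can take for the coefficient of $c_{\gamma}$ in $R_{ab}$ the cup product of $[\eta_a]$ and $\partial_{c_{\gamma}}[\eta_b]$ at $c=0$.

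At $c=0$ the periods of $\eta_a$ are proportional to $\zeta^{|a|-1}$, by homogeneity. Differentiating under the residue, we get
\[
\partial_{c_{\gamma}}[\eta_b]=-\partial_{\zeta}[\eta_{b+\gamma}]=\frac{1-|b+\gamma|}{\zeta}\,[\eta_{b+\gamma}].
\]

The cup product is invariant under the multiplication of $v$ and $w$ by roots of unity of orders $m$ and $n$. So the product of $[\eta_a]$ and $[\eta_{b+\gamma}]$ vanishes unless $a+b+\gamma\in m\Z\times n\Z$. As $|a+b+\gamma|<3$, this condition means that $\gamma=[a,b]$.

Suppose that $\gamma=[a,b]$. Then $[\eta_{b+\gamma}]$ is the only element of our basis of the cohomology that can pair nontrivially with $[\eta_a]$, and it does so by Poincar\'e duality. Moreover $1-|b+\gamma|=|a|-1\neq0$.
\end{proof}

To see that $\det R\neq0$, we exhibit a monomial that comes from only one permutation. This device is known as an acyclic matching \cite{AFKL}.

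\begin{lem}\label{matching}
There are an involution $a\mapsto a^*$ of $P$, with $[a,a^*]\in\Gamma$ for all $a$, and a lexicographic order on the variables $c_{\gamma}$, such that the leading monomial of $\det R$ is $\prod_{a\in P}c_{[a,a^*]}$. Both depend only on $(n,m)$.
\end{lem}
\begin{proof}
Given distinct elements $\gamma_1,\gamma_2,\ldots$ of $\Gamma$, we proceed as follows. At step $k$, we match and remove all the remaining elements $a,b\in P$, possibly equal, such that $[a,b]=\gamma_k$.

Suppose that this exhausts $P$, so that it defines an involution $*$. Among the permutations of $P$, the degree in $c_{\gamma_1}$ is maximal exactly for those which agree with $*$ on the elements removed at the first step. These permutations preserve the remaining set, and we can repeat the argument. So, for the order $c_{\gamma_1}>c_{\gamma_2}>\cdots$, the term of $*$ in $\det R$ is larger than all the others. It remains to find such a sequence.

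Put $h=\lfloor m/2\rfloor$ and $r_q=\lfloor mq/n\rfloor$ for $0<q<n$. Then $r_q\geq1$ and $r_q+r_{n-q}=m-1$. The row $q$ of $P$ consists of the points $(p,q)$ with $1\leq p\leq r_{n-q}$. For $q\leq n/2$ we have $r_q\leq h\leq r_{n-q}$.

We begin with $\gamma_1=(m-h-1,0)$, which matches the points with sum $(h+1,n)$. For each $q\leq n/2$, this removes the whole row $n-q$ and the points of the row $q$ with $h-r_q<p\leq h$. What is left is, in each row $q<n/2$, the set of points with
\[
1\leq p\leq h-r_q\qquad\mbox{or}\qquad h+1\leq p\leq m-1-r_q .
\]

We now empty these rows in increasing order. When the rows below $q$ are empty, an element $(j,n-2q)$ can only match the row $q$ with itself. We use $(r_q,n-2q)$, which acts by $p\mapsto m-r_q-p$. If $m$ is odd, it exchanges the two intervals above. If $m$ is even, it leaves only the point $p=h-r_q$, and we match this point with itself using $(2r_q,n-2q)$.

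All the elements used belong to $\Gamma$. Indeed, $m-h-1\geq m-1-r_{n-1}=r_1$, while $r_q\geq r_1$ and $2r_q/m<2q/n$.
\end{proof}

\begin{defn}\label{star}
For $\alpha=(l+|a|_i)/e_i$ as in (\ref{spectrum}), we put
\[
\alpha^*=\frac{e_i-1-l+|a^*|_i}{e_i}\qquad\mbox{and}\qquad\gamma(\alpha)=[a,a^*]\in\Gamma_i .
\]
\end{defn}

This defines an involution of the family (\ref{spectrum}), and
\begin{equation}\label{sum}
\alpha+\alpha^*=1+\theta_{\gamma(\alpha)}\in(1,2).
\end{equation}

\begin{ex*}[\textbf{1}]
For the cusp, $\alpha^*=\alpha=\frac56$ and $\gamma(\alpha)=(1,0)$.
\end{ex*}

\begin{ex*}[\textbf{2}]
For $\langle4,6,13\rangle$, the involution exchanges $\frac5{12}$ and $\frac{11}{12}$. The six other numbers are matched so that $\alpha+\alpha^*=\frac{20}{13}$. Only the monomials $M_{1,1}=x$ and $M_{2,6}=x^3$ are needed.
\end{ex*}

\section{The minimal Tjurina number for suspensions of plane branches.}

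We denote by $L_N$ the topological class of $\{f+z^N=0\}$. It consists of the isolated singularities obtained from this surface by a germ of homeomorphism of $\C^3$ that preserves the orientations of the space and of the surface. Branches with the same semigroup have topologically right equivalent equations, so $L_N$ depends only on $N$ and on the semigroup. The next lemma ensures that our deformation stays in $L_N$.

\begin{lem}\label{trivial}
Let $F_r(x,y,z)$, $0\leq r\leq1$, be an analytic family with $F_r(x,y,0)=f$. Suppose that there is $\varepsilon>0$ such that $F_r$, $\partial_xF_r$ and $\partial_yF_r$ have no common zero with $(x,y)\in\mathbb{B}$ and $0<|z|\leq\varepsilon$. Then all the germs $\{F_r=0\}$ lie in the same topological class.
\end{lem}
\begin{proof}
Let $K=\overline{\mathbb{B}}\times\{|z|\leq\varepsilon\}$. Outside the origin, $(\partial_xF_r,\partial_yF_r)$ does not vanish on $\{F_r=0\}$. Moreover, $z$ divides $\partial_rF_r$. So a partition of unity gives a smooth vector field $\partial_r+V$, defined outside $\{0\}\times[0,1]$ and tangent to $\{F_r=0\}$, such that $V(z)=0$ and $V$ vanishes on $\{z=0\}$. We multiply $V$ by a function of $(x,y)$ with compact support in $\mathbb{B}$, equal to $1$ near the origin.

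A trajectory with $z\neq0$ stays in a compact slice, and the points with $z=0$ do not move. So the flow defines a homeomorphism of $(K\setminus\{0\})\times[0,1]$. Being proper, it extends to an isotopy of $K$ that fixes the origin. Near the origin this isotopy sends $\{F_0=0\}$ to $\{F_r=0\}$.
\end{proof}

\begin{thm}\label{main}
Let $S$ be a singular plane branch and let $N\geq2$. The minimal Tjurina number in $L_N$ satisfies
\[
2\sum_{\alpha}\lfloor N\alpha\rfloor\ \leq\ \tau_{\min}\ \leq\ \sum_{\alpha}\lfloor N(\alpha+\alpha^*)\rfloor ,
\]
where $\alpha$ runs through (\ref{spectrum}) and $\alpha^*$ is given by Definition \ref{star}. The left side is the value of Wahl's bound (\ref{wahl}) on $L_N$.
\end{thm}
\begin{proof}
{\bf The lower bound.} By Durfee \cite{Du}, we have $2p_g=\mu_0+\mu_+$, where $\mu_+$ is the positive index of the intersection form of the Milnor fiber. So Wahl's bound is $\mu-\mu_+$. This number is constant in $L_N$, since the topological type determines the oriented knot \cite{Sae}, hence its Seifert form.

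For $f+z^N$ we have $\mu=2\delta(N-1)$, and $p_g$ is given by (\ref{pgN}). The monodromy has finite order, so $\mu_0$ is the number of integral spectral numbers, that is, $\mu_0=2\,\#\{\alpha:N\alpha\in\Z\}$. The integer $N-1-\lfloor N(1-\alpha)\rfloor$ equals $\lfloor N\alpha\rfloor$ if $N\alpha\notin\Z$, and $\lfloor N\alpha\rfloor-1$ otherwise. Therefore $\mu-2p_g+\mu_0=2\sum_{\alpha}\lfloor N\alpha\rfloor$.

\smallskip
{\bf The upper bound.} For $\gamma\in\Gamma$ we put
\[
\epsilon_{\gamma}=\lfloor N\theta_{\gamma}\rfloor+1-N\theta_{\gamma}\in(0,1].
\]
Given constants $b_0\neq0$ and $b_{\gamma}$, consider the Puiseux arc
\begin{equation}\label{arc}
s=b_0z^{N/d},\qquad c_{\gamma}=b_{\gamma}z^{\epsilon_{\gamma}},
\end{equation}
which tends to $(s,c)=(0,0)$. Along it, the parameters
\[
t_0=b_0^d\,z^N,\qquad t_{\gamma}=b_{\gamma}b_0^{d\theta_{\gamma}}z^{\lfloor N\theta_{\gamma}\rfloor+1}
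\]
are polynomials in $z$. So $F=u_{g+1}-t_0$ is a polynomial in $x,y,z$. By Corollary \ref{disc}, the surface $X:\{F=0\}$ is a smoothing of $S$ and
\[
\kappa(X)=\ord_z\Delta=2\delta N .
\]
By the same corollary, the family obtained by replacing $b_{\gamma}$ with $rb_{\gamma}$ satisfies the hypothesis of Lemma \ref{trivial}. Its member for $r=0$ is $f-b_0^dz^N$, so $X\in L_N$.

We now choose the constants. Consider the convergent series
\[
\Phi(s,c)=\det\Big(\frac Nd\,s\frac{\partial\Pi}{\partial s}+\sum_{\gamma\in\Gamma}\epsilon_{\gamma}c_{\gamma}\frac{\partial\Pi}{\partial c_{\gamma}}\Big).
\]
Along (\ref{arc}) we have $\Phi=z^{\delta}\det(\dd\Pi/\dd z)$. By Proposition \ref{limit} and Lemma \ref{derivative}, the part of degree $\delta$ of $\Phi(0,c)$ is a nonzero constant times the product, over all $(i,\zeta)$, of the polynomials $\det R$ evaluated at $(\epsilon_{\gamma}c_{\gamma})$. Leading monomials are multiplicative. So, by Lemma \ref{matching}, the monomial $\prod_{\alpha}c_{\gamma(\alpha)}$ occurs in $\Phi$.

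Give to $s$ and $c_{\gamma}$ the positive weights $N/d$ and $\epsilon_{\gamma}$. The initial form of $\Phi$ is then a nonzero polynomial of weight at most $\sum_{\alpha}\epsilon_{\gamma(\alpha)}$. We choose $(b_0,(b_{\gamma}))$, with $b_0\neq 0$, outside its zero set. Using (\ref{sum}), we get
\[
\ord_z\det\frac{\dd\Pi}{\dd z}\leq\sum_{\alpha}(\epsilon_{\gamma(\alpha)}-1)=\sum_{\alpha}\lfloor N(\alpha+\alpha^*)\rfloor-2N\sum_{\alpha}\alpha .
\]
By Proposition \ref{limit} we also have $\ord_z\det\Lambda=N\sum_{\alpha}(1-\alpha)$. Theorem \ref{period} and (\ref{D}) now yield
\[
\tau(X)\leq2\delta N-2N\sum_{\alpha}(1-\alpha)+\ord_z\det\frac{\dd\Pi}{\dd z}\leq\sum_{\alpha}\lfloor N(\alpha+\alpha^*)\rfloor .\qedhere
\]
\end{proof}

To express the result in terms of the semigroup, we put $\sigma(S)=2\sum_{\alpha}\alpha$. In the notation of \cite{EF}, this is $\mu(S)-2\widetilde{p}_g$, where $\widetilde{p}_g$ is the spectral genus of $S$.

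The integers $n_im_i(1-|a|_i)$, $a\in P_i$, are the gaps of the semigroup $\langle n_i,m_i\rangle$. Their sum is known to be $\frac1{12}(n_i-1)(m_i-1)(2n_im_i-n_i-m_i-1)$. Hence (\ref{spectrum}) gives
\[
\sigma(S)=\sum_{i=1}^{g}\frac{(n_i-1)(m_i-1)}{6}\left(3e_i+\frac{(n_i+1)(m_i+1)}{n_im_i}\right).
\]

\begin{cor}\label{exact}
Let $S$ be a singular plane branch and let $d=\operatorname{lcm}(n_1\ob_1,\ldots,n_g\ob_g)$. The minimal Tjurina number in $L_N$ is
\[
\tau_{\min}=\begin{cases}N\sigma(S)&\mbox{if $d$ divides $N$},\\ (N+1)\sigma(S)-\mu(S)&\mbox{if $d$ divides $N+1$}.\end{cases}
\]
In both cases $L_N$ contains a surface for which (\ref{wahl}) is an equality.
\end{cor}
\begin{proof}
If $d$ divides $N$, all the numbers $N\alpha$ are integers and both bounds of Theorem \ref{main} equal $N\sigma(S)$. If $d$ divides $N+1$, then $\lfloor N\alpha\rfloor=(N+1)\alpha-1$. By (\ref{sum}) we also have $\lfloor N(\alpha+\alpha^*)\rfloor=(N+1)(\alpha+\alpha^*)-2$. So both bounds equal $(N+1)\sigma(S)-2\delta$.
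\end{proof}

\begin{cor}
For every singular plane branch and every $N\geq2$, the minimal Tjurina number in $L_N$ exceeds Wahl's bound by at most $\delta$, and $\delta\leq\tau_{\min}/(N-1)$. Moreover,
\[
N\sigma(S)-\mu(S)<\tau_{\min}\leq N\sigma(S).
\]
\end{cor}
\begin{proof}
Wahl's bound is $\sum_{\alpha}(\lfloor N\alpha\rfloor+\lfloor N\alpha^*\rfloor)$. Each term is at least $\lfloor N(\alpha+\alpha^*)\rfloor-1$, which is at least $N-1$ by (\ref{sum}). The last assertion follows by removing the integer parts in Theorem \ref{main}.
\end{proof}

\begin{ex*}[\textbf{1}]
For $y^2-x^3+z^N$, Theorem \ref{main} reads $2\lfloor5N/6\rfloor\leq\tau_{\min}\leq\lfloor5N/3\rfloor$. For $N=5$ and $N=6$ we find the Tjurina numbers $8$ and $10$ of $E_8$ and $J_{10}$. For $N=3$ the bounds are $4$ and $5$, and $D_4$ has $\tau=4$. For $N=7$ they are $10$ and $11$, and $E_{12}$ has $\tau_{\min}=11$. So neither bound is an equality for all $N$.
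\end{ex*}

\begin{ex*}[\textbf{2}]
For $\langle4,6,13\rangle$ we have $\sigma(S)=\frac{464}{39}$, and the upper bound is $2\lfloor4N/3\rfloor+6\lfloor20N/13\rfloor$. For $N=156$ we get $\mu=2480$ and $\tau_{\min}=1856$. This value is achieved by
\[
(y^2-x^3+b_1xz^{53})^2-x^5y+b_2x^3z^{85}=b_0z^{156}
\]
for generic constants $b_0,b_1,b_2$.
\end{ex*}

\begin{ex*}[\textbf{3}]
The class with characteristic exponents $(9,12,17)$, considered in \cite{GH}, has semigroup $\langle9,12,41\rangle$. Here $\mu(S)=98$, $d=1476$ and $\sigma(S)=\frac{2824}{41}$. For every $k\geq1$ we obtain $\tau_{\min}=101664\,k$ if $N=1476\,k$, and $\tau_{\min}=101664\,k-98$ if $N=1476\,k-1$.
\end{ex*}

\end{document}
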